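\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{Theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\F}{\mathfrak F}
\newcommand{\tF}{\widetilde{\mathfrak F}}
\newcommand{\DD}{\mathfrak D}
\newcommand{\RR}{\mathcal R}
\newcommand{\zz}{\mathbf z}
\newcommand{\bzz}{\bar{\mathbf z}}
\newcommand{\si}{\sigma}

\begin{document}

\title[Moment fields of plane polygons]
{Moment fields of plane polygons via summation by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

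\keywords{moments of polygons, Prony's method, fields of invariants}
\subjclass[2020]{Primary 44A60; Secondary 12F10, 31A25}

\begin{abstract}
We give short proofs of the theorems of Burman, Fr\"oberg and Shapiro on the fields and the ring generated by the harmonic and anti-harmonic moments of plane $n$-gons. One of their assertions is false for even $n$. We disprove it and establish a corrected statement valid for all $n$.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Moments and background}

The \emph{harmonic} and \emph{anti-harmonic moments} of a bounded domain $P\subset\bC$ are the numbers
\begin{equation*}
m_k(P)=\int_P z^k\,dx\,dy,\qquad \bar m_k(P)=\int_P \bar z^k\,dx\,dy,\qquad k=0,1,\dots
\end{equation*}
They encode the logarithmic potential of $P$ near infinity, and the question of how far they determine $P$ is an old one; see \cite{Nov,PS}. A polygon with $n$ vertices has only $2n$ real parameters, so its moments satisfy many relations. Yu.~Burman, R.~Fr\"oberg and B.~Shapiro described these relations in \cite[Theorems 1.7--1.9]{BFS}. Our aim is to derive that description from two rearrangements of a single sum. All references to \cite{BFS} are to its arXiv text.

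\subsection{The main object: moments as polynomials in the vertices}

Throughout, $n\ge3$ and vertex indices are residues modulo $n$. Let $P$ be a simple polygon with vertices $z_1,\dots,z_n$ in counterclockwise order. As in \cite{BFS}, put $\nu_k=\binom k2m_{k-2}(P)$ and $\bar\nu_k=\binom k2\bar m_{k-2}(P)$ for $k\ge2$, and $\nu_k=\bar\nu_k=0$ for $k=0,1$. Thus $\nu_2=\bar\nu_2$ is the area.

On the side $[z_j,z_{j+1}]$ one has $d\bar z=s_j\,dz$, where
\begin{equation*}
s_j=\frac{\bar z_{j+1}-\bar z_j}{z_{j+1}-z_j}
\end{equation*}
will be called the \emph{slope} of the side. Since $dx\wedge dy=\frac i2\,dz\wedge d\bar z$, Stokes' theorem gives
\begin{equation}\label{eq:sides}
\nu_k=\frac i4\oint_{\partial P}kz^{k-1}\,d\bar z=\frac i4\sum_{j=1}^n s_j\,(z_{j+1}^k-z_j^k).
\end{equation}
The last sum vanishes for $k=0,1$, as it should. It is a polynomial in $\zz=(z_1,\dots,z_n)$ and $\bzz=(\bar z_1,\dots,\bar z_n)$, and conjugation gives
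\begin{equation}\label{eq:conj}
\bar\nu_k(\zz,\bzz)=-\nu_k(\bzz,\zz).
\end{equation}

From now on $\zz,\bzz$ are $2n$ independent variables, and $\nu_k,\bar\nu_k$ are the elements of $K=\bC(\zz,\bzz)$ given by \eqref{eq:sides} and \eqref{eq:conj}. They are the polynomials of \cite{BFS} up to signs, which affect no field or ring below. Convex $n$-gons fill an open subset of $\bR^{2n}$, so these polynomials satisfy exactly the same algebraic relations as the moments of actual polygons.

Collecting the terms of \eqref{eq:sides} by $z_j^k$, we get
\begin{equation}\label{eq:A}
\nu_k=\sum_{j=1}^n c_jz_j^k\quad(k\ge0),\qquad c_j=\frac i4(s_{j-1}-s_j).
\end{equation}
Collecting them by $\bar z_j$ instead, we get for $k\ge2$
\begin{equation}\label{eq:B}
\nu_k=\frac i4\sum_{j=1}^n\bar z_j\,q_k(z_{j-1},z_j,z_{j+1}),\qquad
q_k(u,v,w)=\sum_{r=1}^{k-1}(u^r-w^r)\,v^{k-1-r}.
\end{equation}
For example, $q_2=u-w$ and $q_3=(u-w)(u+v+w)$.

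\subsection{Main results about the moment fields}

Set $\F_n=\bC(\nu_2,\nu_3,\dots)$ and $\RR_n=\bC[\nu_2,\nu_3,\dots]$, and let
\begin{equation*}
\DD_n=\det(\nu_{k+m})_{0\le k,m\le n-1}.
\end{equation*}
Up to sign this is the Toeplitz determinant used in \cite{BFS}. The first two statements are Theorems 1.7 and 1.8 of that paper.

\begin{theorem}\label{th:field}
\begin{enumerate}
\item The moments $\nu_2,\dots,\nu_{2n-1}$ are algebraically independent over $\bC$ and generate $\F_n$.
\item Every symmetric rational function of $z_1,\dots,z_n$ lies in $\F_n$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:ring}
\begin{enumerate}
\item No finite set of harmonic moments generates $\RR_n$.
\item One has $\DD_n\ne0$ and $\RR_n[1/\DD_n]=\bC[\nu_2,\dots,\nu_{2n-1}][1/\DD_n]$.
\end{enumerate}
\end{theorem}

Now let $\tF_n$ be the field generated over $\bC$ by all $\nu_k$ and $\bar\nu_k$. A pair $(\si,\tau)\in S_n\times S_n$ acts on $K$ by $z_j\mapsto z_{\si(j)}$, $\bar z_j\mapsto\bar z_{\tau(j)}$. Write $H=K^{S_n\times S_n}$. Let $\bZ_n\subset S_n\times S_n$ consist of the pairs $(\si,\si)$ where $\si$ is a shift $j\mapsto j+a$.

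\begin{theorem}\label{th:both}
\begin{enumerate}
\item The $4n-5$ moments $\nu_2,\dots,\nu_{2n-1}$, $\bar\nu_3,\dots,\bar\nu_{2n-1}$ generate $\tF_n$.
\item $H\subset\tF_n$.
\item The degree of $\nu_2$ over $H$ is $n!(n-1)!$ for odd $n$ and $2((n-1)!)^2$ for even $n$.
\item For every $k\ge3$ one has $\tF_n=H(\nu_k)=K^{\bZ_n}$, and this field has degree $n!(n-1)!$ over $H$. If $n$ is odd, then also $\tF_n=H(\nu_2)$. If $n$ is even, then $[\tF_n:H(\nu_2)]=n/2$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem 1.9 of \cite{BFS} amounts to assertions (i)--(iii) together with the equality $\tF_n=H(\nu_2)$ for all $n$. By (iv), \emph{this equality is true for odd $n$ and false for every even $n\ge4$}. It is the only part of \cite[Theorems 1.7--1.9]{BFS} that we do not prove. Section \ref{sec:example} checks its failure directly for quadrilaterals.
\end{remark}

Several ingredients are known. Formula \eqref{eq:A} is the Motzkin--Schoenberg formula, in the form given for polygons by Davis \cite{Da}. Milanfar, Verghese, Karl and Willsky \cite{MVKW} recovered the vertices from it by Prony's method, and the Vandermonde factorization in Section \ref{sec:harm} belongs to that method; see also \cite{GMV}. The same linear system is used in \cite{BFS}, and its analogues for axial moments of polytopes are studied in \cite[Section 3]{KSS} and \cite{Sh}. The degree argument for Theorem \ref{th:ring}(i) comes from \cite{BFS}. So does the observation that permutations preserving $\nu_2$ commute with $j\mapsto j+2$. All of these are proved here in full.

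The simplification concerns the two long arguments of \cite{BFS}. There, algebraic independence is obtained from a triangulation, a generating function, the coefficients of its numerator and a tower of fields built from areas of triangles. We only note that the $c_j$ are second differences of the $\bar z_j$, so that passing to them loses just two constants. Next, the extension $\tF_n/H$ is treated there through the explicit group structure of the stabilizer of $\nu_2$, an irreducibility argument, a genericity lemma and the inversion of a generically injective map of varieties. We read the stabilizers of all the moments off \eqref{eq:B} and apply the Galois correspondence, as is customary for fields of invariants. We know of no earlier simplification of these proofs, and of no earlier correction of the even case.

Section \ref{sec:harm} proves Theorems \ref{th:field} and \ref{th:ring}, and Section \ref{sec:both} proves Theorem \ref{th:both}. The example in Section \ref{sec:example} and the questions in Section \ref{sec:outlook} are not needed for the proofs.

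\section{Proofs for harmonic moments}\label{sec:harm}

\begin{proof}[Proof of Theorem \ref{th:field}]
Write $p(t)=\prod_j(t-z_j)=t^n+p_{n-1}t^{n-1}+\dots+p_0$. By \eqref{eq:A}, the identity $\sum_jc_jz_j^kp(z_j)=0$ reads
\begin{equation}\label{eq:rec}
p_0\nu_k+p_1\nu_{k+1}+\dots+p_{n-1}\nu_{k+n-1}=-\nu_{k+n},\qquad k\ge0.
\end{equation}
The equations with $0\le k\le n-1$ form a linear system for $p_0,\dots,p_{n-1}$. By \eqref{eq:A} again, its matrix is
\begin{equation*}
(\nu_{k+m})=V\operatorname{diag}(c_1,\dots,c_n)\,V^T,\qquad V=(z_j^k)_{0\le k\le n-1,\ 1\le j\le n}.
\end{equation*}
The Vandermonde matrix $V$ is invertible. Also $c_j\neq0$, because $s_j$ depends on $\bar z_{j+1}$ and $s_{j-1}$ does not. Hence $\DD_n\ne0$. Cramer's rule, followed by induction on $k$ in \eqref{eq:rec}, shows that
\begin{equation}\label{eq:loc}
\text{all $p_m$ and all $\nu_k$ lie in }\ \bC[\nu_2,\dots,\nu_{2n-1}][1/\DD_n].
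\end{equation}
Up to sign, the $p_m$ are the elementary symmetric polynomials of $\zz$. This proves (ii) and the equality $\F_n=\bC(\nu_2,\dots,\nu_{2n-1})$.

The $z_j$ are roots of $p$, so the field $L=\F_n(z_1,\dots,z_n)$ is algebraic over $\F_n$. It contains every $c_j$, since $V(c_1,\dots,c_n)^T=(\nu_0,\dots,\nu_{n-1})^T$. Starting from $s_1$ and $\bar z_1$, the formulas
\begin{equation*}
s_j=s_{j-1}+4ic_j,\qquad \bar z_{j+1}=\bar z_j+s_j(z_{j+1}-z_j)
\end{equation*}
produce all the slopes and then all the $\bar z_j$. Thus $K=L(s_1,\bar z_1)$. As $K$ has transcendence degree $2n$ over $\bC$, the fields $L$ and $\F_n$ have transcendence degree at least $2n-2$. The $2n-2$ generators $\nu_2,\dots,\nu_{2n-1}$ of $\F_n$ are therefore algebraically independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ring}]
We have seen that $\DD_n\ne0$, and the rest of (ii) follows from \eqref{eq:loc}. By \eqref{eq:B}, each $\nu_k$ with $k\ge2$ is nonzero and bihomogeneous of bidegree $(k-1,1)$ in $(\zz,\bzz)$. No monomial in the remaining harmonic moments has this bidegree, since a product of two or more of them has degree at least $2$ in $\bzz$. So $\nu_k$ is not a polynomial in the others, which gives (i).
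\end{proof}

\section{Anti-harmonic moments and the Galois correspondence}\label{sec:both}

We use the fundamental theorem of Galois theory in the following form.

\begin{Theorem}[{\cite[Chapter VI, \S1]{La}}]
Let $G$ be a finite group of automorphisms of a field $K$. Then $K/K^G$ is a Galois extension with group $G$. If $K^G\subset E\subset K$ is an intermediate field and $G_E\subset G$ is the subgroup fixing $E$ pointwise, then $E=K^{G_E}$ and $[E:K^G]=[G:G_E]$.
\end{Theorem}

Let $G_k\subset S_n\times S_n$ be the stabilizer of $\nu_k$. Taking $E=H(\nu_k)$, we obtain
\begin{equation}\label{eq:galois}
H(\nu_k)=K^{G_k},\qquad [H(\nu_k):H]=(n!)^2/|G_k|.
\end{equation}

\begin{lemma}\label{lm:stab}
One has $G_k=\bZ_n$ for all $k\ge3$. Moreover, $G_2=\bZ_n$ for odd $n$, and $|G_2|=n^2/2$ for even $n$.
\end{lemma}

\begin{proof}
Compare the coefficients of $\bar z_{\tau(j)}$ in \eqref{eq:B} and in its image under $(\si,\tau)$. We see that $(\si,\tau)\in G_k$ if and only if
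\begin{equation}\label{eq:coef}
q_k(z_{\si(j-1)},z_{\si(j)},z_{\si(j+1)})=q_k(z_{\tau(j)-1},z_{\tau(j)},z_{\tau(j)+1})\quad\text{for all }j.
\end{equation}
On each side the three arguments are distinct variables. The only terms of $q_k(u,v,w)$ involving a single variable are $u^{k-1}$ and $-w^{k-1}$, so this polynomial determines $u$ and $w$. For $k\ge3$ it also determines $v$, as the third variable that occurs in it.

Thus for $k\ge3$ condition \eqref{eq:coef} says that $\si(j)=\tau(j)$ and $\si(j\pm1)=\tau(j)\pm1$ for all $j$. This means that $(\si,\tau)\in\bZ_n$.

For $k=2$ it says only that $\si(j\pm1)=\tau(j)\pm1$, or equivalently
\begin{equation}\label{eq:two}
\tau(j)=\si(j-1)+1\quad\text{and}\quad\si(j+2)=\si(j)+2\quad\text{for all }j.
\end{equation}
The first equation merely defines the permutation $\tau$ in terms of $\si$. If $n$ is odd, then $2$ generates the residues modulo $n$, so the second equation says that $\si$ is a shift, and then $\tau=\si$. If $n$ is even, a solution $\si$ of the second equation is specified by arbitrary values $\si(1)$ and $\si(2)$. It is a permutation exactly when these have opposite parity, which leaves $n\cdot n/2$ choices.
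\end{proof}

\begin{proof}[Proof of Theorem \ref{th:both}]
By \eqref{eq:conj}, Theorem \ref{th:field} also holds for the $\bar\nu_k$, with $\bzz$ in place of $\zz$. Since $\bar\nu_2=\nu_2$, this gives (i). It also gives (ii), because $H$ is generated by the elementary symmetric polynomials of $\zz$ and those of $\bzz$. Assertion (iii) follows from \eqref{eq:galois} and Lemma \ref{lm:stab}.

All the moments are $\bZ_n$-invariant by \eqref{eq:sides} and \eqref{eq:conj}. So whenever $G_k=\bZ_n$, we have
\begin{equation*}
K^{\bZ_n}=H(\nu_k)\subset\tF_n\subset K^{\bZ_n},
\end{equation*}
and these fields coincide and have degree $(n!)^2/n$ over $H$. By Lemma \ref{lm:stab} this applies to every $k\ge3$, and to $k=2$ when $n$ is odd. For even $n$ we get $[\tF_n:H(\nu_2)]=|G_2|/n=n/2$. This proves (iv).
\end{proof}

The lemma also identifies the Galois group studied in \cite[Section 4]{BFS}.

\begin{corollary}
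The minimal polynomial of $\nu_2$ over $H$ has splitting field $K$ and Galois group $S_n\times S_n$.
\end{corollary}

\begin{proof}
The splitting field is $K^N$, where $N$ is the intersection of the conjugates of $G_2$. If $(\si,\tau)\in N$, then $(\rho\si\rho^{-1},\tau)\in G_2$ for every $\rho\in S_n$. By \eqref{eq:two}, either component of an element of $G_2$ determines the other. Hence $\si$ is central in $S_n$. As $n\ge3$, it is the identity, and then so is $\tau$.
\end{proof}

\begin{remark}
For triangles the group has order $36$. The order $288$ given in \cite[Section 5.1]{BFS} cannot be right, since all the roots lie in $K$ and $[K:H]=36$.
\end{remark}

\section{An example: quadrilateral}\label{sec:example}

For $n=4$, formula \eqref{eq:B} expresses the area through the diagonals:
\begin{equation*}
\nu_2=\frac i4\bigl((z_1-z_3)(\bar z_2-\bar z_4)-(z_2-z_4)(\bar z_1-\bar z_3)\bigr).
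\end{equation*}
Let $g$ interchange $z_1$ with $z_3$ and $\bar z_2$ with $\bar z_4$, and fix the other four variables. Then $g$ fixes $\nu_2$, and hence every element of $H(\nu_2)$. But it changes the coefficient of $\bar z_1$ in $\nu_3$ from $\frac i4(z_4-z_2)(z_4+z_1+z_2)$ to $\frac i4(z_4-z_2)(z_4+z_3+z_2)$. In fact,
\begin{equation*}
g(\nu_3)-\nu_3=\frac i4(z_1-z_3)(z_2-z_4)(\bar z_1-\bar z_2+\bar z_3-\bar z_4).
\end{equation*}
Therefore $\nu_3\notin H(\nu_2)$, contrary to \cite[Theorem 1.9(iii)]{BFS}.

The gap in that proof comes just after \cite[Lemma 3.4]{BFS}, where $\nu_2$ is said to separate the points of a generic $S_n\times S_n$-orbit. It separates them only modulo $G_2$. This does no harm for odd $n$, when $G_2$ fixes every moment. For even $n$ the group $G_2$ moves each $\nu_k$ with $k\ge3$.

\section{Further questions}\label{sec:outlook}

\noindent 1. The first question in \cite[Section 6]{BFS} asks for explicit expressions of the $\nu_k$ through $\nu_2$ and $H$. For even $n$ and $k\ge3$ there are none, but expressions through $\nu_3$ and $H$ exist for every $n$. Do they have a compact form?

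\smallskip
\noindent 2. The field $\tF_n$ has transcendence degree $2n$ and is generated over $\bC$ by $4n-5$ moments. What is the smallest number of moments that generate it?

\begin{thebibliography}{99}

\bibitem{BFS} Yu.~Burman, R.~Fr\"oberg, and B.~Shapiro, Algebraic relations between harmonic and anti-harmonic moments of plane polygons, arXiv:1908.07621 (2019).

\bibitem{Da} P.~J.~Davis, Triangle formulas in the complex plane, Math.\ Comp.\ 18 (1964), 569--577.

\bibitem{GMV} G.~H.~Golub, P.~Milanfar, and J.~Varah, A stable numerical method for inverting shape from moments, SIAM J.\ Sci.\ Comput.\ 21 (1999), 1222--1243.

\bibitem{KSS} K.~Kohn, B.~Shapiro, and B.~Sturmfels, Moment varieties of measures on polytopes, Ann.\ Sc.\ Norm.\ Super.\ Pisa Cl.\ Sci.\ (5) 21 (2020), 739--770.

\bibitem{La} S.~Lang, Algebra, revised third edition, Graduate Texts in Mathematics 211, Springer, New York, 2002.

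\bibitem{MVKW} P.~Milanfar, G.~C.~Verghese, W.~C.~Karl, and A.~S.~Willsky, Reconstructing polygons from moments with connections to array processing, IEEE Trans.\ Signal Process.\ 43 (1995), 432--443.

\bibitem{Nov} P.~S.~Novikov, On the uniqueness of the solution of the inverse potential problem, Doklady AN SSSR 18 (1938), 165--168.

\bibitem{PS} D.~Pasechnik and B.~Shapiro, On polygonal measures with vanishing harmonic moments, J.\ Anal.\ Math.\ 123 (2014), 281--301.

\bibitem{Sh} B.~Shapiro, Projections of convex polytopes to a line and higher univariate Prony systems, arXiv:2605.15917 (2026).

\end{thebibliography}
\end{document}
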